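# Holographic complexity of rotating, charged and dynamical de Sitter black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study timelike holographic complexity for de Sitter black holes without spherical symmetry, in static patch holography and in the dS/CFT correspondence. For stationary Einstein–Maxwell black holes of any dimension and rotation, we derive an exact formula for the action of the Wheeler–DeWitt patch at all times. Its late-time growth rate is the integral of a sum of squares, and it vanishes if and only if the black hole is static and has no electric field. The saturation of Complexity=Action (CA) found for Schwarzschild–de Sitter is therefore exceptional. With rotation or electric charge, CA grows linearly, as Complexity=Spacetime Volume (CV2.0) always does. Both rates are independent of the anchors and of the holographic scheme. For Kerr–Newman–de Sitter, with one choice of stretched horizon, the two schemes agree exactly at every value of the boundary coordinate. The same rates govern dynamical black holes with no symmetry that settle down exponentially. In contrast, the Complexity=Volume (CV) growth rate becomes resonant under non-spherical deformations of the anchors.

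## 1 Introduction

Holography relates quantum gravity to a quantum theory in fewer dimensions [1]. It is best understood in anti-de Sitter (AdS) space [2]. De Sitter (dS) space has no timelike boundary, and two substitutes are in common use. Static patch holography places the dual system on a stretched horizon [3], while the dS/CFT correspondence places it at spacelike infinity [4].

Complexity offers a way to compare these descriptions. The CV conjecture measures it by the volume of an extremal hypersurface [5]. The CA and CV2.0 conjectures use the action and the spacetime volume of the Wheeler–DeWitt (WDW) patch [6, 7]. With spacelike separated anchors, these quantities diverge in finite time in dS space [3, 8]. Timelike prescriptions avoid this. Mohan and Sybesma anchored a timelike extremal surface at two times in the static patch [9], and Heller et al. anchored it at past and future infinity [10].

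Fang, Yang, Wei, Zhang and Mann [11] applied both prescriptions to Schwarzschild–de Sitter (SdS) black holes and introduced the corresponding WDW patch. They found that CV and CV2.0 grow linearly, that the CA growth rate tends to zero, and that the asymptotic rates of the two schemes agree. They checked that the action stays finite in four and five spacetime dimensions and expected the same in general. They suggested that the vanishing rate might reflect the Hamiltonian constraint, or that the action might be unsuitable in this setting. Charge and rotation were left open, as they also are in the later study of timelike subregions in [12].

Much more is known for the ordinary WDW patch in AdS. Late-time rates have been computed for charged and rotating solutions [13–16] and for spherical collapse [17]. Mounim and Mück evaluated the action of causal diamonds in explicit AdS black holes, without the null counterterm [18]. We will use the null boundary action of [13], the integral identities of Sudarsky and Wald [19], and the light cones constructed in [20, 21].

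In this paper we treat the timelike patch without using an explicit metric. For every stationary black hole in the class defined in section 2, we obtain its volume and action at all times. The late-time rates are

$$
\mathcal V=\int_\Sigma N,\qquad
\Gamma_A=\frac1{8\pi G}\int_\Sigma N\left(K_{ij}K^{ij}+2E_iE^i\right). \tag{1.1}
$$

Here $\Sigma$ is a slice between the two horizons, $N$ is its lapse, $K_{ij}$ its extrinsic curvature and $E_i$ the electric field. Thus the action grows linearly unless the solution is static with no electric field, in which case it saturates in every dimension. We show that (1.1) holds in both schemes, and also for dynamical solutions in terms of their final state. For Kerr–Newman–de Sitter (KNdS) we prove an exact equality between the schemes. Finally, we show why CV has no direct extension of this kind.

Section 2 treats static patch holography and section 3 the dS/CFT correspondence. Section 4 contains our conclusions. Appendix A describes the light sheets of KNdS.

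## 2 Holographic complexity in static patch holography

We work in $d+1\ge4$ dimensions, with Lagrangian

$$
\mathcal L=\frac{R-2\Lambda-\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}}{16\pi G},\qquad \Lambda=\frac{d(d-1)}{2L^2}.
$$

Between the event horizon and the cosmological horizon, we take the metric to be

$$
ds^2=-N^2dt^2+h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad \beta=-\omega^a\psi_a . \tag{2.1}
$$

The $\psi_a$ are independent commuting rotational Killing fields, of which there may be none. All fields are invariant under $\xi=\partial_t$ and the $\psi_a$.

The slice $\Sigma$ is compact and smooth up to its boundary. The boundary consists of the bifurcation surfaces $B_h$ and $B_c$ of two non-degenerate Killing horizons, generated by $\chi=\xi+\Omega^a_{h,c}\psi_a$. We have $N>0$ in the interior, while $N=0$ and $|\nabla N|=\kappa_{h,c}$ on the boundary. We write $\kappa=\min(\kappa_h,\kappa_c)$. Derivatives $\nabla,\Delta$ and integrals on $\Sigma$ refer to $h$.

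This class includes the static solutions with two such horizons and the non-extremal Kerr–dS black holes of all dimensions and rotations [22]. It also includes non-extremal KNdS,

$$
ds^2=-\frac{\Delta_r}{\rho^2}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\phi\Big)^2+\rho^2\Big(\frac{dr^2}{\Delta_r}+\frac{d\theta^2}{\Delta_\theta}\Big)+\frac{\Delta_\theta\sin^2\theta}{\rho^2}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\phi\Big)^2, \tag{2.2}
$$

where $\rho^2=r^2+a^2\cos^2\theta$, $\Xi=1+a^2/L^2$, and

$$
\Delta_r=(r^2+a^2)\Big(1-\frac{r^2}{L^2}\Big)-2mr+q^2,\qquad \Delta_\theta=1+\frac{a^2}{L^2}\cos^2\theta .
$$

Let $n$ be the future unit normal to $\Sigma$, and define

$$
K_{ij}=-\frac{\nabla_{(i}\beta_{j)}}{N}=\frac{\psi_{a(i}\nabla_{j)}\omega^a}{N},\qquad E_i=\mathcal F_{i\mu}n^\mu,\qquad e=K_{ij}K^{ij}+2E_iE^i . \tag{2.3}
$$

Since $\omega^a$ is rotation invariant, $K_{ij}$ is traceless. The evolution equation for its trace then gives $\Delta N=N(K_{ij}K^{ij}+R_{nn})$. With $B^2=\frac12\mathcal F_{ij}\mathcal F^{ij}$, the Hamiltonian constraint reads $R_{nn}+R/2-\Lambda=E^2+B^2$, and $8\pi G\mathcal L=R/2-\Lambda+E^2-B^2$. Together these give

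$$
8\pi G\,N\mathcal L=Ne-\Delta N . \tag{2.4}
$$

The stretched horizon is $\mathbb R\times\mathcal S$, where $\mathcal S\subset\Sigma$ is any smooth, closed, $\psi_a$-invariant hypersurface separating $B_h$ from $B_c$. The anchors $\mathrm F$ and $\mathrm P$ are its sections at $t=\tau/2$ and $t=-\tau/2$.

### 2.1 Complexity=Volume

We first show that the CV result depends on spherical symmetry. It is enough to consider SdS, with $f=1-2m/r^{d-2}-r^2/L^2$, and to deform the anchors.

A spherical timelike extremal surface obeys $\dot r^2=p^2/r^{2d-2}-f$. Here $p$ is the conserved momentum and the dot refers to proper time $\sigma$, measured from the turning point. As $p^2$ approaches the maximum of $r^{2d-2}f$, the time $\tau$ diverges. The surface then spends an unbounded proper time near the position $r_a$ of the maximum, called the accumulation surface [9, 11].

The principal curvatures are $p/r^d$ along the sphere and $-(d-1)p/r^d$ in the time direction. Consider a normal displacement $\zeta(\sigma)Y_j$, where $Y_j$ is a unit-normalized harmonic of degree $j$. It preserves extremality to first order if it solves the Jacobi equation

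$$
\frac{d}{d\sigma}\big(r^{d-1}\dot\zeta\big)+r^{d-1}W_j\,\zeta=0,\qquad
W_j=\frac{j(j+d-2)}{r^2}-\frac{d(d-1)p^2}{r^{2d}}-\frac d{L^2}. \tag{2.5}
$$

The condition defining $r_a$ gives $f_a\equiv f(r_a)=1/d-m/r_a^{d-2}$. On the accumulation surface, therefore,

$$
r_a^2W_j=j(j+d-2)-2(d-1)+\frac{d^2m}{r_a^{d-2}}>0\qquad(j\ge2). \tag{2.6}
$$

Oscillations of such a membrane were studied for $d=3$ in [23].

Fix $j\ge2$ and a stretched horizon radius $r_{\rm st}\neq r_a$. Let $\zeta_0$ be the even solution of (2.5) with $\zeta_0(0)=1$. By (2.6) and Sturm comparison, its number of zeros between the turning point and the anchor tends to infinity with $\tau$. The zeros are simple and cannot enter through $\sigma=0$, so they enter through the anchor. Hence $\zeta_0$ vanishes at both anchors for a sequence $\tau_n\to\infty$.

Now move the anchors to $t=\pm(\tau_n/2+\epsilon Y_j)$. Since $\dot r\ne0$ there, this requires equal nonzero values of $\zeta$ at the two ends. That is impossible, because the even part of every solution is a multiple of $\zeta_0$. At these times, no family of extremal surfaces differentiable in $\epsilon$ continues the spherical one.

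For $r_{\rm st}=r_a$ the effect on the growth rate is explicit. Deform the stretched horizon to $r=r_a+\epsilon\sqrt{f_a}\,Y_j$, and write the surface as $r=r_a+\epsilon\sqrt{f_a}\,\eta(t)Y_j+O(\epsilon^2)$. With $\varpi_j^2=f_aW_j$, the modulus of its volume expands as

$$
\begin{aligned}
\mathrm{Vol}&=\int dt\,d\Omega\;r^{d-1}\sqrt{f-\frac{(\partial_tr)^2}{f}+\frac{|\partial_\Omega r|^2}{r^2}}\\
&=\Omega_{d-1}r_a^{d-1}\sqrt{f_a}\,\tau+\frac{\epsilon^2r_a^{d-1}}{2\sqrt{f_a}}\int dt\,\big(\varpi_j^2\eta^2-\eta'^2\big)+\dots
\end{aligned}
$$

The extremum is $\eta=\cos(\varpi_jt)/\cos(\varpi_j\tau/2)$, so that

$$
\frac{d\,\mathrm{Vol}}{d\tau}=\Omega_{d-1}r_a^{d-1}\sqrt{f_a}+\epsilon^2\,\frac{r_a^{d-1}\varpi_j^2}{2\sqrt{f_a}\,\cos^2(\varpi_j\tau/2)}+\dots \tag{2.7}
$$

The $\epsilon^2$ term has no late-time limit. As $j$ varies, its poles are dense on the positive $\tau$ axis. The cause is that CV imposes Dirichlet conditions in time on a wave equation. The codimension-zero proposals involve no such boundary value problem.

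### 2.2 Codimension-zero holographic complexity

Following [11], the WDW patch is $J^+(\mathrm P)\cap J^-(\mathrm F)$. Let $D(x)$ be the distance from $\mathcal S$ in the optical metric $N^{-2}h$. This function is $\psi_a$-invariant, so $\beta\cdot\nabla D=0$, and $|dD/dt|\le1$ along every causal curve. Conversely, a minimizing optical geodesic from $\mathcal S$ lifts to a null curve once we add a rotation with angular velocity $\omega^a$. Since the anchors are rotation invariant, the patch is exactly

$$
|t|\le\frac\tau2-D(x). \tag{2.8}
$$

Its section at $t=0$ is $\mathcal D=\{D\le\tau/2\}$. We call $\partial\mathcal D$ the edge. It consists of a left part $\mathrm L$ and a right part $\mathrm R$, and it moves outward with normal speed $N/2$ as $\tau$ increases. Let $\nu=N\nabla D$ be its outward unit normal and $H=\nabla\cdot\nu$ its mean curvature.

Near a horizon, $|\nabla N|=\kappa_{h,c}+O(N)$, which gives

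$$
D=-\kappa_{h,c}^{-1}\log N+O(1). \tag{2.9}
$$

Thus $N=O(e^{-\kappa\tau/2})$ on the edge.

We call $\mathcal S$ *regular* if the light sheets of the anchors have no caustics or creases up to and including the horizons. Spheres in spherically symmetric solutions are regular. Appendix A gives regular surfaces for every non-extremal KNdS black hole.

#### 2.2.1 Complexity=Spacetime Volume

The CV2.0 complexity is the volume $V$ of the patch divided by $G\ell_r^2$, where $\ell_r$ is a reference length. From (2.8) and (2.9),

$$
V(\tau)=\int_{\mathcal D}N(\tau-2D),\qquad
\frac{dV}{d\tau}=\int_{\mathcal D}N=\mathcal V-O(e^{-\kappa\tau}). \tag{2.10}
$$

For every $\mathcal S$, regular or not, the growth rate increases monotonically to the constant $\mathcal V$ of (1.1). For KNdS,

$$
\mathcal V=\frac{4\pi}{3\Xi}\Big[r_c(r_c^2+a^2)-r_h(r_h^2+a^2)\Big]. \tag{2.11}
$$

#### 2.2.2 Complexity=Action

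We use the action of [13], as in [11]:

$$
8\pi G\,I=8\pi G\int_{\rm WDW}\mathcal L+\int_{\rm null}\big(\kappa_k+\Theta\log(\ell_{\rm ct}|\Theta|)\big)\,d\lambda\,dA+\sum_{\rm joints}\pm\oint\log\frac{|k\cdot k'|}2\,dA . \tag{2.12}
$$

Here $k=d/d\lambda$ is tangent to the null generators and points away from the anchors. Its inaffinity is $\kappa_k$ and its expansion is $\Theta$. A joint has the plus sign if generators start there and the minus sign if they end there. The sum does not depend on the parametrization. We add no Maxwell boundary term.

Suppose first that the edge is smooth. The gradients of $D+t$ and $D-t$ are affinely parametrized generators,

$$
k=\frac{\nu-n}{N},\qquad k'=\frac{\nu+n}{N},\qquad \frac{k\cdot k'}{2}=\frac1{N^2}.
$$

The normal $\nu$ is orthogonal to the $\psi_a$, so (2.3) gives $K_{\nu\nu}=0$. The trace of $K_{ij}$ over the edge therefore vanishes, and $\Theta=H/N$ on both null boundaries. Also $d\lambda=N^2dD$, while the volume element of $\Sigma$ is $N\,dD\,dA$.

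The joints at the anchors do not depend on $\tau$. The bulk term, the two counterterms and the edge joint $\oint\log N^2$ give, respectively,

$$
\begin{aligned}
8\pi G\,\frac{dI_{\rm bulk}}{d\tau}&=\int_{\mathcal D}Ne-\oint_{\partial\mathcal D}\partial_\nu N,\\
8\pi G\,\frac{dI_{\rm ct}}{d\tau}&=\frac12\oint_{\partial\mathcal D}NH\log\frac{\ell_{\rm ct}^2H^2}{N^2},\\
8\pi G\,\frac{dI_{\rm edge}}{d\tau}&=\oint_{\partial\mathcal D}\Big(\partial_\nu N+\frac12NH\log N^2\Big).
\end{aligned} \tag{2.13}
$$

The first line uses (2.4), and the last uses the first variation of area. The terms in $\partial_\nu N$ and $\log N^2$ cancel at every $\tau$, leaving

$$
8\pi G\,\frac{dI}{d\tau}=\int_{\mathcal D}Ne+\frac12\oint_{\partial\mathcal D}NH\log(\ell_{\rm ct}^2H^2). \tag{2.14}
$$

For a general $\mathcal S$, light rays cross along the cut locus $\mathcal K$ of $D$, and the null boundaries acquire creases. The prescription (2.12) applies to piecewise smooth boundaries, so we assume that $\mathcal K$ is piecewise smooth with finite area. Two fronts meet along $\mathcal K$, with $\nu_1\cdot\nu_2=\cos2\vartheta$. This has two effects on $8\pi G I$.

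First, in sweeping out an element $dA_{\mathcal K}$ the edge loses an area $2\sin\vartheta\,dA_{\mathcal K}$. Its joint term changes by $-2\sin\vartheta\log N^2\,dA_{\mathcal K}$.

Second, each of the two null boundaries gains a joint at which generators end. It has area $\sin\vartheta\,dA_{\mathcal K}$, and the two generators meeting there have $|k_1\cdot k_2|/2=\sin^2\vartheta/N^2$. These joints contribute $-2\sin\vartheta\log(\sin^2\vartheta/N^2)\,dA_{\mathcal K}$.

The lapse cancels again. At $\tau=0$ the anchor and edge joints also cancel, so $I(0)=0$. Integrating, we obtain the exact action

$$
\boxed{\;8\pi G\,I(\tau)=\int_{\mathcal D}\Big[Ne\,(\tau-2D)+H\log(\ell_{\rm ct}^2H^2)\Big]-2\int_{\mathcal K\cap\mathcal D}\sin\vartheta\,\log\sin^2\vartheta\;} \tag{2.15}
$$

where $H$ is evaluated on the level sets of $D$, away from $\mathcal K$.

We now check that the last two terms converge as $\tau\to\infty$. The crease integrand is bounded. The Maxwell field obeys the null energy condition, so $\Theta$ decreases along each generator by the Raychaudhuri equation. Hence $H=N\Theta$ is bounded above. Since $\Sigma$ has finite volume, only the region where $H$ is large and negative needs attention.

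Let $\mathcal J(\lambda)$ be the area Jacobian along a generator. By (2.9), the generators have bounded affine length and lie in a compact part of the spacetime extended across the horizons. Thus $\mathcal J$ and $d\mathcal J/d\lambda$ are uniformly bounded, and $|H|\le C/\mathcal J$. Where $H<0$ the Jacobian is monotonic, and $|H|$ times the volume element equals $|d\mathcal J|\,dA_{\mathcal S}$. The contribution of this region is therefore at most a constant times $\int_0^{\mathcal J_{\max}}(1+|\log\mathcal J|)\,d\mathcal J$, which is finite.

It follows that

$$
I(\tau)=\Gamma_A\,\tau+I_0+o(1),\qquad \Gamma_A=\frac1{8\pi G}\int_\Sigma Ne\;\ge0, \tag{2.16}
$$

with $I_0$ finite. For regular $\mathcal S$ the expansion is bounded, so $H=O(N)$. Then (2.14) gives the sharper statement

$$
\frac{dI}{d\tau}=\Gamma_A+O(\tau e^{-\kappa\tau}). \tag{2.17}
$$

The rate vanishes exactly when $E_i=0$ and $K_{ij}=0$. Contract the second form of $K_{ij}$ in (2.3) with a vector $X$ orthogonal to the rotation orbits. If $K_{ij}=0$, we get $\psi_a\,X(\omega^a)=0$, so the $\omega^a$ are constant. Then $Nn=\xi+\omega^a\psi_a$ is a hypersurface-orthogonal Killing field. The converse is immediate. **The action saturates if and only if the black hole is static and has no electric field. Otherwise it grows linearly.**

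For SdS we have $e=0$ and $H=\pm(d-1)\sqrt f/r$. The saturation value is

$$
I_0=\frac{(d-1)\Omega_{d-1}}{8\pi G}\left(\int_{r_{\rm st}}^{r_h}+\int_{r_{\rm st}}^{r_c}\right)r^{d-2}\log\frac{(d-1)^2\ell_{\rm ct}^2f(r)}{r^2}\,dr . \tag{2.18}
$$

It is finite for every $d$, which proves the expectation of [11].

The rate can also be written in terms of charges, by the method of [19]. Suppose that $\mathcal F=dA$ with an invariant potential between the horizons. We use the momentum constraint $\nabla_jK^j{}_i=-2\mathcal F_{ij}E^j$, Gauss's law, and $\nabla_i(A\cdot\xi)=NE_i+\mathcal F_{ij}\beta^j$. They give

$$
Ne=\nabla_j\big[-K^{ij}\beta_i+2(A\cdot\xi)E^j\big].
$$

On each horizon $\beta=-\Omega^a\psi_a$, and $\Phi=-A\cdot\chi$ is constant. With $\hat r$ the unit normal pointing from $B_h$ toward $B_c$, the conserved charges are

$$
Q=\frac1{4\pi G}\oint E\cdot\hat r,\qquad J_a=-\frac1{8\pi G}\oint\big[K(\hat r,\psi_a)-2(A\cdot\psi_a)E\cdot\hat r\big].
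$$

The divergence theorem yields

$$
\Gamma_A=(\Omega_h^a-\Omega_c^a)J_a+(\Phi_h-\Phi_c)Q. \tag{2.19}
$$

This is the dS counterpart of the AdS rates in [14–16], with the two horizons in place of the inner and outer ones.

For electrically charged KNdS, $J=am/(G\Xi^2)$ and $Q=q/(G\Xi)$. On each horizon $\Omega=a\Xi/(r^2+a^2)$ and $\Phi=qr/(r^2+a^2)$. Therefore

$$
\Gamma_A=\frac1{G\Xi}\left[\frac{ma^2+q^2r_h}{r_h^2+a^2}-\frac{ma^2+q^2r_c}{r_c^2+a^2}\right]. \tag{2.20}
$$

Positivity of $\Gamma_A$ also settles the sign in the definition of complexity. The choice $-I/\pi$ made in [11] would tend to $-\infty$ for every rotating or electrically charged black hole. The usual definition $\mathcal C_A=I/\pi$ gives linear growth.

Finally, integrating (2.4) over $\Sigma$ gives

$$
\int_\Sigma N\mathcal L=T_hS_h+T_cS_c+\Gamma_A, \tag{2.21}
$$

where $TS=\kappa\,\mathrm{Area}/(8\pi G)$ for each horizon. In vacuum the left side is $d\,\mathcal V/(8\pi GL^2)$, and (2.21) is a Smarr relation of the kind found in [24]. The thermodynamic scale of CV2.0 for a static vacuum black hole is thus exactly $T_hS_h+T_cS_c$.

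#### 2.2.3 Dynamical black holes

We now remove all symmetry. Let $(g_0,\mathcal F_0)$ be a stationary solution as above, with a regular surface $\mathcal S$. Let $s$ be a coordinate that is smooth across the future horizons and satisfies $\xi(s)=1$. For $s\ge0$, on a region extending slightly beyond both horizons, consider fields with

$$
\|g-g_0\|_{C^3}+\|\mathcal F-\mathcal F_0\|_{C^0}\le\delta e^{-\alpha s},\qquad\alpha>0. \tag{2.22}
$$

Shifting the origin of $s$ makes $\delta$ as small as we wish. We fix $\mathrm P$ so that its future light sheets lie in $s>0$, and let $\mathrm F$ be its translate by $\tau$ along $\xi$.

Such spacetimes form an open set of solutions. Hintz and Vasy proved that smooth vacuum data close to SdS data in a high Sobolev norm evolve into a metric that converges exponentially, with its derivatives, to a Kerr–dS metric on such a region [25]. Hintz proved the Einstein–Maxwell analogue for slowly rotating KNdS [26]. Both results are for $d=3$ and assume no symmetry.

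We must control the past light sheets of $\mathrm F$ during the long time they spend near the horizons. A related construction of dynamical horizons appears in [27]. Near either horizon, let $\kappa_i$ be the surface gravity and choose Gaussian null coordinates $(s,x,y)$ for $g_0$, with $\chi=\partial_s$:

$$
g_0=-\big(2\kappa_ix+O(x^2)\big)ds^2+2\,ds\,dx+2x\,b_A\,ds\,dy^A+\gamma_{AB}\,dy^Ady^B .
$$

A graph $x=X(s,y)$ is null for $g$ when

$$
\partial_sX=\kappa_iX+\mathcal Q(y,X,\partial_yX)+\mathcal E(s,y,X,\partial_yX). \tag{2.23}
$$

Here $\mathcal Q$ vanishes to second order at $X=\partial_yX=0$, and $\mathcal E=O(\delta e^{-\alpha s})$ in $C^2$.

Differentiate (2.23) twice in $y$, and set $z=(X,\partial_yX,\partial_y^2X)$, using covariant derivatives on the horizon section. The third derivatives of $X$ occur only in the transport term. Along the characteristics, as long as $|z|\le1$, we therefore have

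$$
\frac{dz}{ds}=\kappa_iz+O(|z|^2)+O(\delta e^{-\alpha s}). \tag{2.24}
$$

In $g_0$ the past sheet of $\mathrm F$ crosses the past horizon smoothly. In Kruskal coordinates $(U,V)$ it is a smooth graph $U=-u(V,y)$, with $x\propto -UV$ and $V\propto e^{\kappa_is}$. Its $C^2$ norm in the present coordinates is therefore $O(e^{-\kappa_i(\tau-s)})$.

Choose a fixed large $s_0$, so that this norm is small at $s=\tau-s_0$. The part of the patch with $s\ge\tau-s_0$ is a compact cap, on which $g\to g_0$ as $\tau\to\infty$. So the norm at $s=\tau-s_0$ is also small for $g$.

Now integrate (2.24) backward. While $|z|$ is small, the quadratic term is at most $\kappa_i|z|/2$. Gronwall's inequality gives

$$
\sup_y|z|\le Z(s)\equiv \eta_0\,e^{-\kappa(\tau-s_0-s)/2}+C\delta e^{-\alpha s},\qquad 0\le s\le\tau-s_0, \tag{2.25}
$$

with $\eta_0$ small. Thus $|z|$ does remain small. In particular, the bound on $\partial_y^2X$ excludes caustics, and the sheet stays a smooth graph.

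On this long segment choose $\lambda=-s$. The inaffinity is $\kappa_k=-\Gamma^s_{\mu\nu}k^\mu k^\nu$, and $\Gamma^s_{ss}=\kappa_i$ on the horizon of $g_0$. Hence

$$
\kappa_k=-\kappa_i+O(Z),\qquad\Theta=O(Z),\qquad\mathrm{Area}(s)=\mathrm{Area}(B_i)+O(Z).
$$

Both $Z$ and $Z|\log Z|$ have integrals over $s$ that are bounded uniformly in $\tau$. The null terms in (2.12) therefore contribute $-(T_hS_h+T_cS_c)\tau+O(1)$ to $I$.

Extend the parametrization smoothly to the two ends of the patch. For small $\delta$, the sheets of $\mathrm P$ are smooth and meet the graphs transversally. All joints and all terms from the two ends are then bounded.

Apart from its ends, the patch differs from the region between the background horizons by shells of thickness $O(Z)$. Its volume is thus $\mathcal V\tau+O(1)$, and by (2.22) its bulk action is $\tau\int_\Sigma N\mathcal L+O(1)$. Using (2.21), we conclude that

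$$
V(\tau)=\mathcal V\,\tau+O(1),\qquad I(\tau)=\Gamma_A\,\tau+O(1), \tag{2.26}
$$

with the rates of the final stationary solution. In particular, a nonlinear perturbation of SdS has linearly growing CA complexity whenever its final angular momentum or electric charge is nonzero.

## 3 Holographic complexity in dS/CFT correspondence

We now continue the stationary spacetime beyond the cosmological horizon to $\mathcal I^\pm$. A second stationary region, with slice $\Sigma'$, adjoins $\Sigma$ at $B_c$. We assume that reversing $t$ and the rotation angles is an isometry that exchanges $\mathcal I^+$ and $\mathcal I^-$, as it is for Kerr–dS and KNdS.

Take a $\psi_a$-invariant cut of $\mathcal I^+$ whose two past light sheets cross the two branches of the future cosmological horizon in closed sections. Let $\mathrm F$ be its translate by $w/2$ along $\xi$, and let $\mathrm P$ be the reflection of $\mathrm F$. Divergences at $\mathcal I^\pm$ are regulated by a cutoff that moves with the anchors. As in [10, 11], we subtract the value at $w=0$.

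### 3.1 Complexity=Volume

In SdS, equation (2.5) is written in proper time and is regular across the horizon. The Sturm argument of section 2.1 therefore applies unchanged to anchors on any cutoff surface $r=r_\infty>r_c$. For each $j\ge2$ there is a sequence $w_n\to\infty$ at which the deformed problem has no differentiable family of solutions through the spherical one.

### 3.2 Codimension-zero holographic complexity

The section $\mathcal D$ of the patch at $t=0$ now runs from an edge $\mathrm L\subset\Sigma$, through $B_c$, to an edge $\mathrm R\subset\Sigma'$. Define the lapse on $\Sigma\cup\Sigma'$ by $N=-\xi\cdot n$, so that it is negative on $\Sigma'$.

As $w$ increases, the future and past boundaries move rigidly along $\pm\xi/2$. Both edges therefore move with outward normal speed $N/2$. So $\mathrm L$ tends to $B_h$, while $\mathrm R$ retreats to $B_c$. As in (2.9), $|N|=O(e^{-\kappa w/2})$ on both edges.

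#### 3.2.1 Complexity=Spacetime Volume

Apply the isometry that holds the future boundary fixed. The upper half of the patch then changes only because its base moves along $-\xi/2$. The lower half changes by the same amount, so

$$
\frac{dV}{dw}=\int_{\mathcal D}N=\mathcal V+O(e^{-\kappa w}). \tag{3.1}
$$

This result does not depend on the geometry of the expanding region.

#### 3.2.2 Complexity=Action

The same argument gives $dI_{\rm bulk}/dw=\int_{\mathcal D}N\mathcal L$. Identity (2.4) is linear in $N$ and holds across $B_c$. Normalize the affine generators by $|k\cdot\xi|=1$. The null and joint terms then change only through the motion of the edges, so the local calculation (2.13) applies with signed $N$. For smooth edges,

$$
8\pi G\,\frac{dI}{dw}=\int_{\mathcal D}Ne+\frac12\oint_{\partial\mathcal D}NH\log(\ell_{\rm ct}^2H^2). \tag{3.2}
$$

If the sheets are regular, this gives $dI/dw=\Gamma_A+O(we^{-\kappa w})$.

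With creases, the integrated edge terms are those of (2.15), taken over the regions swept by $\mathrm L$ and $\mathrm R$, with a minus sign in $\Sigma'$. They converge by the argument following (2.15). In either case

$$
I(w)-I(0)=\Gamma_A\,w+\text{const}+o(1). \tag{3.3}
$$

The dynamical result also carries over at a fixed cutoff. Hold $\mathrm P$ fixed and translate $\mathrm F$ by $w$. The only change in the long segment is that one sheet approaches the cosmological horizon from outside, and (2.25) does not depend on the sign of $X$. Hence (2.26) holds with $\tau$ replaced by $w$. For this we need regular background sheets, the bound (2.22) out to the cutoff, and a $C^3$-small perturbation on the compact past end of the patch.

#### 3.2.3 Exact equivalence of the two schemes

Ref. [11] observed that the CV2.0 rates in SdS coincide at all times for one special stretched horizon. We now extend this to rotation, to charge and to the action.

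Appendix A gives a tortoise function $r_*(r,\theta)$ for KNdS. The hypersurfaces $t\pm r_*=\text{const}$ are null and smooth, and $r_*=0$ at $\mathcal I^\pm$. Between the horizons, $r_*$ runs from $-\infty$ to $+\infty$.

Place $\mathrm F$ at $t=w/2$ on $\mathcal I^+$. Its sheets are $t\mp r_*=w/2$. Thus $\mathrm L$ lies at $r_*=-w/2$ in $\Sigma$, and $\mathrm R$ lies at $r_*=w/2$ in $\Sigma'$.

Now identify $\Sigma'$ with its mirror image $\Sigma$. Because $N$ changes sign, the part of $\mathcal D$ in $\Sigma'$ cancels the region $r_*>w/2$ of $\Sigma$. The volume integrals in (3.1) and (3.2) reduce to integrals over $|r_*|\le w/2$. At the mirror image of $\mathrm R$, the normal pointing out of this region is reversed. So both $N$ and $H$ change sign, and the edge term is unchanged.

We obtain exactly (2.10) and (2.14) for the stretched horizon $\mathcal S=\{r_*=0\}$, for which $D=|r_*|$. Since the static patch quantities vanish at $\tau=0$,

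$$
\begin{aligned}
V_{\rm dS/CFT}(w)-V_{\rm dS/CFT}(0)&=V_{\rm static}(\tau=w),\\
I_{\rm dS/CFT}(w)-I_{\rm dS/CFT}(0)&=I_{\rm static}(\tau=w).
\end{aligned} \tag{3.4}
$$

These equalities hold for all $w\ge0$, all $\ell_{\rm ct}$ and every non-extremal KNdS black hole. The same proof applies to SdS and Reissner–Nordström–dS in any dimension, using the usual tortoise coordinate.

## 4 Conclusion and discussions

We have obtained the timelike CV2.0 and CA complexities of stationary dS black holes at all times, in (2.10) and (2.15). Their late-time rates do not depend on the anchors, on the scheme, or on small exponentially decaying perturbations. For KNdS the agreement between the schemes is an exact identity for one stretched horizon.

The Hamiltonian constraint does explain the vanishing CA rate in SdS, as [11] suggested. Through (2.4) it removes everything from the late-time rate except the kinetic terms $K_{ij}K^{ij}$ and $E^2$. Rotation or electric charge then restores linear growth, with no change to the action or to the patch.

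Several questions remain open.

- **Volume complexity.** We have shown that the CV boundary value problem is resonant, but we have not found a replacement. We make no claim about CV for generic rotation.
- **Maxwell boundary terms.** A boundary term can exchange the roles of electric and magnetic charge [28], and would change the electric contribution to $\Gamma_A$. The vacuum results are unaffected.
- **Degenerate horizons and collapse.** Our estimates need $\kappa>0$. The dynamical result also needs regular light sheets, and it controls the complexity up to a bounded term rather than its instantaneous rate.
- **Dual description.** Equation (3.4) is a statement about bulk geometry. It would be interesting to derive it, together with a switchback effect, in a microscopic model such as that of [10].

## A Light sheets of Kerr–Newman–de Sitter spacetime

The function $r_*$ was constructed for Kerr in [20] and for Kerr–(A)dS in [21], where caustics were shown to be absent. To keep the paper self-contained, we check that this construction works with charge, for $r\ge r_h$. The case $a=0$ is elementary, so let $a>0$.

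At the event horizon,

$$
0<r\Delta_r'-\Delta_r=\Big(1-\frac{a^2}{L^2}\Big)r^2-\frac{3r^4}{L^2}-a^2-q^2 .
$$

Thus $a<r_h<L$. Then $\Delta_r(r_h)=0$ gives $2mr-q^2>0$ for all $r\ge r_h$.

The hypersurfaces $t\pm r_*=\text{const}$ are null when the derivatives $p_r,p_\theta$ of $r_*$ satisfy

$$
\Delta_rp_r^2+\Delta_\theta p_\theta^2=\frac{(r^2+a^2)^2}{\Delta_r}-\frac{a^2\sin^2\theta}{\Delta_\theta}. \tag{A.1}
$$

Consider the characteristics that have $p_\theta=0$ and $\theta=\theta_*$ at $r=\infty$. Set $b^2=\Xi/\Delta_\theta(\theta_*)$ and $\widetilde\Delta=r^2+a^2-(2mr-q^2)/\Xi$. Separation of (A.1) gives

$$
(\Delta_\theta p_\theta)^2=a^2b^2(\sin^2\theta_*-\sin^2\theta),\qquad(\Delta_rp_r)^2=b^2\mathcal R,
$$

where

$$
\mathcal R=(r^2+a^2)^2-a^2\sin^2\theta_*\,\widetilde\Delta\;\ge\; r^2(r^2+a^2).
$$

Along each characteristic $\theta=\Psi(u,\theta_*)$, where

$$
\Psi_{uu}=-\sin\Psi\cos\Psi,\qquad \Psi|_{u=0}=\theta_*,\qquad\Psi_u|_{u=0}=0,\qquad u=\int_r^\infty\frac{a\,dr'}{\sqrt{\mathcal R}}\le\frac ar<1 .
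$$

By equatorial symmetry it suffices to take $0\le\theta_*\le\pi/2$. The derivative $\Psi_{\theta_*}$ solves $y''=-\cos(2\Psi)\,y$ with $y(0)=1$ and $y'(0)=0$. Sturm comparison gives $\Psi_{\theta_*}\ge\cos u>1/2$. Consequently $0\le\Psi\le\pi/2$, and so $-1/2\le\Psi_u\le0$. Moreover,

$$
\frac{\partial u}{\partial\theta_*}=\sin\theta_*\cos\theta_*\int_r^\infty\frac{a^3\widetilde\Delta}{\mathcal R^{3/2}}\,dr'\le\frac{a^3}{6r^3}<\frac16 .
$$

Therefore

$$
\frac{\partial\theta}{\partial\theta_*}\bigg|_r=\Psi_{\theta_*}+\Psi_u\,\frac{\partial u}{\partial\theta_*}>\frac12-\frac1{12}>0 .
$$

The map $\theta_*\mapsto\theta$ is smooth and odd about each pole. It is thus a diffeomorphism of the sphere for every $r\ge r_h$.

These characteristics fill a two-dimensional surface in phase space that lies in the level set (A.1) and is tangent to its Hamiltonian flow. Such a surface is Lagrangian, so $p_r\,dr+p_\theta\,d\theta$ is closed. Choose $\Delta_rp_r=b\sqrt{\mathcal R}$. Then $p_\theta$ and

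$$
p_r-\frac{r^2+a^2}{\Delta_r}=-\frac{a^2\sin^2\theta_*/\Delta_\theta(\theta_*)}{b\sqrt{\mathcal R}+r^2+a^2}
$$

are smooth at both horizons. Integrating gives

$$
r_*=-\,\mathrm{PV}\!\int_r^\infty\frac{r'^2+a^2}{\Delta_r}\,dr'+(\text{a smooth function on } r\ge r_h).
$$

Hence $t\pm r_*$ are regular null coordinates across the corresponding horizons. Since $p_\theta\to0$ and $p_r=O(r^{-2})$ at infinity, we may normalize $r_*$ to vanish there.

Between the horizons, (A.1) says that $r_*$ has unit gradient in the optical metric. It increases from $-\infty$ to $+\infty$ along each characteristic. Each level set of $r_*$ is therefore a regular surface $\mathcal S$, with $D=|r_*-r_*(\mathcal S)|$.

## References

[1] G. 't Hooft, gr-qc/9310026; L. Susskind, hep-th/9409089.

[2] J. Maldacena, *The large N limit of superconformal field theories and supergravity*, hep-th/9711200.

[3] L. Susskind, *Entanglement and chaos in de Sitter space holography: an SYK example*, arXiv:2109.14104.

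[4] A. Strominger, *The dS/CFT correspondence*, hep-th/0106113.

[5] D. Stanford and L. Susskind, *Complexity and shock wave geometries*, arXiv:1406.2678.

[6] A. R. Brown, D. A. Roberts, L. Susskind, B. Swingle and Y. Zhao, *Holographic complexity equals bulk action?*, arXiv:1509.07876.

[7] J. Couch, W. Fischler and P. H. Nguyen, *Noether charge, black hole volume, and complexity*, arXiv:1610.02038.

[8] E. Jørstad, R. C. Myers and S.-M. Ruan, *Holographic complexity in dS$_{d+1}$*, arXiv:2202.10684.

[9] V. Mohan and W. Sybesma, *De Sitter complexity grows linearly in the static patch*, arXiv:2508.10093.

[10] M. P. Heller, F. Ori, J. Papalini, T. Schuhmann and M.-T. Wang, *De Sitter holographic complexity from Krylov complexity in DSSYK*, arXiv:2510.13986.

[11] C. Fang, J. Yang, S.-W. Wei, M. Zhang and R. B. Mann, *Holographic complexity of de Sitter black holes*, arXiv:2606.03049.

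[12] A. Bhattacharyya, M. K. Hossain, S. Parihar and S. R. Roy, *Holographic timelike complexity for de Sitter*, arXiv:2607.29662.

[13] L. Lehner, R. C. Myers, E. Poisson and R. D. Sorkin, *Gravitational action with null boundaries*, arXiv:1609.00207.

[14] R.-G. Cai, S.-M. Ruan, S.-J. Wang, R.-Q. Yang and R.-H. Peng, *Action growth for AdS black holes*, arXiv:1606.08307.

[15] A. Al Balushi, R. A. Hennigar, H. K. Kunduri and R. B. Mann, *Holographic complexity of rotating black holes*, arXiv:2010.11203.

[16] A. Bernamonti, F. Bigazzi, D. Billo, L. Faggi and F. Galli, *Holographic and QFT complexity with angular momentum*, arXiv:2108.09281.

[17] S. Chapman, H. Marrochio and R. C. Myers, *Holographic complexity in Vaidya spacetimes I, II*, arXiv:1804.07410, arXiv:1805.07262.

[18] A. Mounim and W. Mück, *Reparameterization dependence is useful for holographic complexity*, arXiv:2101.10909; *Reparameterization dependence and holographic complexity of black holes*, arXiv:2106.01897.

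[19] D. Sudarsky and R. M. Wald, *Mass formulas for stationary Einstein–Yang–Mills black holes and a simple proof of two staticity theorems*, Phys. Rev. D 47 (1993) R5209.

[20] F. Pretorius and W. Israel, *Quasi-spherical light cones of the Kerr geometry*, Class. Quantum Grav. 15 (1998) 2289.

[21] A. Al Balushi and R. B. Mann, *Null hypersurfaces in Kerr-(A)dS spacetimes*, arXiv:1909.06419.

[22] G. W. Gibbons, H. Lü, D. N. Page and C. N. Pope, *The general Kerr–de Sitter metrics in all dimensions*, hep-th/0404008.

[23] A. L. Larsen and C. O. Lousto, *On the stability of spherical membranes in curved spacetimes*, gr-qc/9602009.

[24] B. P. Dolan, D. Kastor, D. Kubizňák, R. B. Mann and J. Traschen, *Thermodynamic volumes and isoperimetric inequalities for de Sitter black holes*, arXiv:1301.5926.

[25] P. Hintz and A. Vasy, *The global non-linear stability of the Kerr–de Sitter family of black holes*, arXiv:1606.04014.

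[26] P. Hintz, *Non-linear stability of the Kerr–Newman–de Sitter family of charged black holes*, arXiv:1612.04489.

[27] P. Hintz, *Horizons of some asymptotically stationary spacetimes*, arXiv:2411.12568.

[28] K. Goto, H. Marrochio, R. C. Myers, L. Queimada and B. Yoshida, *Holographic complexity equals which action?*, arXiv:1901.00014.
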